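\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\Rr}{\mathrm{R}}
\newcommand{\RG}{\mathrm{R}\Gamma_c}
\newcommand{\Db}{\mathrm{D}^b(\kk_\R)}
\newcommand{\Dc}{\mathrm{D}^b_{\R c}(\kk_\R)}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\theoremstyle{definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}

\title{A short proof of the derived isometry theorem for sheaves}
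\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berkouk and Ginot proved that the convolution distance between two
constructible complexes of sheaves on $\R$ equals the bottleneck distance
between their graded barcodes.

We give a short proof of this theorem, including the case of infinite
barcodes and unbounded intervals. Compactly supported cohomology of
half-lines turns a sheaf into a persistence module over a totally ordered
set. Each graded interval becomes a single bar, and convolution becomes a
translation. One counting argument, adapted from Bjerkevik, then matches
intervals of all types at once. No morphism group of the derived category
has to be tabulated, and no stability theorem for barcodes is quoted.
\end{abstract}

\tableofcontents

\section{Introduction}

Persistence theory replaces an algebraic object by a list of intervals, its
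barcode. An isometry theorem says that this replacement preserves distances.
For the derived category $\Dc$ of constructible sheaves on the real line,
such a theorem was established by Berkouk and Ginot \cite{BG22}: the
convolution distance $d_C$ equals the bottleneck distance $d_B$. The purpose
of this paper is to prove their theorem more simply.

\subsection*{One-parameter persistence}

A pointwise finite-dimensional persistence module over $\R$ is a direct sum
of interval modules \cite{CB15}. The algebraic stability theorem
\cite{CCGGO09}, which grew out of \cite{CEH07}, states that an
$\eps$-interleaving between two such modules yields an $\eps$-matching of
their barcodes. Later proofs were given by Bauer and Lesnick \cite{BL15},
Bjerkevik \cite{Bje21} and Moy \cite{Moy26}. Bjerkevik orders the bars by the
sum of their endpoints and verifies Hall's marriage condition by a rank
argument.

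Extended persistence, due to Cohen-Steiner, Edelsbrunner and Harer
\cite{CEH09}, continues the sublevel-set homology of a function by relative
homology groups, so that the real line is traversed twice. Carlsson, de Silva
and Morozov \cite{CdSM09} showed that the resulting barcode determines the
level-set barcode, through a dictionary that involves shifts of degree. They
deduced that level-set barcodes are stable under perturbation of the
function. The corresponding statement for abstract interleavings was obtained
by another route, using block-decomposable modules in two parameters
\cite{BoL18,Bje21}.

\subsection*{Persistence and sheaves}

Curry \cite{Cur14} introduced interleavings of sheaves and asked for an
isometry theorem over $\R$. Kashiwara and Schapira \cite{KS18} defined the
convolution distance in the derived setting. The proof of $d_C=d_B$ in
\cite{BG22} starts from a nine-by-nine table of derived morphisms between
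interval sheaves and from the convolution of each of these sheaves. It then
splits sheaves and interleavings into central, left and right parts. The left
and right parts are handled by quoting the algebraic stability theorem. The
central part, where matched intervals can lie in different degrees, needs a
separate version of Bjerkevik's argument.

Sheaves on $\R$ have since been related to Mayer--Vietoris systems
\cite{BGO19} and to relative interlevel set cohomology \cite{BBF21,Flu24},
both indexed by two-dimensional posets; see also \cite{Ush25} for a
chain-level approach to interlevel persistence. Hiraoka, Ike and Yoshiwaki
\cite{HIY20} transport stability from ordinary to zigzag modules along a
derived equivalence, but the distance they obtain is not the convolution
distance.

\subsection*{Content of the paper}

We use only a one-parameter family of vector spaces, namely
\[
\Ho^n_c\bigl((-\infty,t);F\bigr)\longrightarrow \Ho^n_c\bigl((-\infty,s];F\bigr),
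\]
where first $t$ increases and then $s$ decreases. This is extended
persistence, written for a sheaf $F$. The paper is organized as follows.

\begin{enumerate}
\item Section~\ref{S:prelim} gives the definitions and the results that we
quote. Besides standard sheaf theory, these are the basic results of
\cite{KS18} and Hall's theorem. Nothing proved in \cite{BG22} is used.
\item Section~\ref{S:comp} computes the above family on interval sheaves and
shows that it turns convolution into translation.
\item Section~\ref{S:match} constructs a matching from an interleaving. We
give the whole argument, since our modules need not be pointwise
finite-dimensional.
\item Section~\ref{S:iso} proves the isometry theorem
(Theorem~\ref{T:main}).
\item Section~\ref{S:app} states the resulting formula for $d_C$ and applies
it to an example.
\end{enumerate}

Two of the ingredients come from earlier work. The table in
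Proposition~\ref{P:table} is the sheaf version of the dictionary of
\cite{CdSM09}, and Section~\ref{S:match} is an adaptation of Bjerkevik's
proof \cite{Bje21}. Our contribution is to apply extended persistence to
interleavings of sheaves, with compact supports and an index set chosen so
that one argument covers every type of interval, bounded or not. To our
knowledge, the theorem has not been proved in this way before.

\section{Preliminaries}\label{S:prelim}

\subsection{Constructible sheaves over $\R$}

We fix a field $\kk$ and use the notation of \cite{KS90}. We freely use base
change, the projection formula, and the fact that proper direct images, hence
$\Ho^n_c$, commute with direct sums. For a non-empty interval $I\subset\R$,
\begin{equation}\label{E:Hc}
\RG(I;\kk)\simeq
\begin{cases}
\kk & \text{if $I$ is compact,}\\
\kk[-1] & \text{if $I$ is open,}\\
0 & \text{otherwise.}
\end{cases}
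\end{equation}
Restriction between non-empty compact intervals, and extension by zero
between non-empty open intervals, induce isomorphisms on $\RG$.

A \emph{graded interval} $I^j$ is a non-empty interval $I\subset \R$ together
with an integer $j$.

\begin{thm}[{\cite[Theorem 1.17 and its corollaries]{KS18}}]\label{T:dec}
For $F\in\Dc$ there is a unique multiset $\B(F)$ of graded intervals, the
\emph{graded barcode} of $F$, such that
\[
F\simeq\bigoplus_{I^j\in\B(F)}\kk_I[-j].
\]
Finitely many degrees occur, and each compact subset of $\R$ meets finitely
many of the intervals, counted with multiplicity.
\end{thm}

\subsection{The convolution distance}

Let $\eps\geq0$ and $\K_\eps=\kk_{[-\eps,\eps]}$. For $F\in\Db$, set
$F\star\K_\eps=\Rr s_!(F\boxtimes\K_\eps)$, where $s:\R^2\to\R$ is addition.
A change of variables gives
\begin{equation}\label{E:kernel}
F\star\K_\eps\simeq \Rr q_{2!}\bigl(q_1^{-1}F\otimes\kk_{\Delta_\eps}\bigr),
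\qquad \Delta_\eps=\{(p,q)\in\R^2 : |p-q|\leq\eps\},
\end{equation}
where $q_1,q_2$ are the projections. The restriction
$\kk_{\Delta_\eps}\to\kk_{\Delta_0}$ induces the \emph{smoothing morphism}
$\phi_{F,\eps}:F\star\K_\eps\to F$, which is natural in $F$. Under the
canonical isomorphism $\K_\eps\star\K_\eps\simeq\K_{2\eps}$ of
\cite[Section 2.1]{KS18}, we have
\begin{equation}\label{E:phi}
\phi_{F,2\eps}=\phi_{F,\eps}\circ(\phi_{F,\eps}\star\K_\eps).
\end{equation}
Indeed, both sides come from the unique morphism $\K_{2\eps}\to\K_0$ that is
the identity on global sections.

\begin{defi}[{\cite[Definition 2.2]{KS18}}]
An \emph{$\eps$-interleaving} between $F,G\in\Db$ is a pair of morphisms
$f:F\star\K_\eps\to G$ and $g:G\star\K_\eps\to F$ such that
\[
g\circ(f\star\K_\eps)=\phi_{F,2\eps},\qquad f\circ(g\star\K_\eps)=\phi_{G,2\eps}.
\]
The \emph{convolution distance} $d_C(F,G)\in[0,+\infty]$ is the infimum of
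the $\eps$ for which such a pair exists.
\end{defi}

By \cite[Section 2.2]{KS18}, $\eps$-interleaved objects are
$\eta$-interleaved for all $\eta\geq\eps$, and $d_C$ satisfies the triangle
inequality. Shifting both objects by the same degree does not change $d_C$.
The next result will serve only to bound from above the distance between two
interval sheaves.

\begin{thm}[{\cite[Theorem 2.7]{KS18}}]\label{T:stab}
If $X$ is a locally compact space and $u,v:X\to\R$ are continuous, then
$d_C(\Rr u_!\kk_X,\Rr v_!\kk_X)\leq\sup_{p\in X}|u(p)-v(p)|$.
\end{thm}

\subsection{The bottleneck distance}

\begin{defi}[{\cite[Section 2.1]{BG22}}]
Let $F,G\in\Dc$. An \emph{$\eps$-matching} is a partial bijection between
$\B(F)$ and $\B(G)$ such that
\begin{enumerate}
\item $d_C(\kk_I[-i],\kk_J[-j])\leq\eps$ whenever $I^i$ is paired with $J^j$;
\item $d_C(\kk_I[-i],0)\leq\eps$ whenever $I^i$, in either barcode, is
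unpaired.
\end{enumerate}
The \emph{bottleneck distance} $d_B(\B(F),\B(G))\in[0,+\infty]$ is the
infimum of the $\eps$ for which an $\eps$-matching exists.
\end{defi}

\begin{thm}[M.~Hall \cite{Hal48}]\label{T:hall}
Let $(Y_\alpha)$ be a family of finite sets, indexed by an arbitrary set.
Suppose that $|\bigcup_{\alpha\in A}Y_\alpha|\geq|A|$ for every finite set
$A$ of indices. Then one can choose pairwise distinct elements
$y_\alpha\in Y_\alpha$.
\end{thm}

\section{Computations with half-lines}\label{S:comp}

\subsection{Persistence modules over two lines}

We place two copies of $\R$ one after the other, inside an ordered group so
that endpoints can be added. Let $\Z\omega\oplus\R$ be ordered
lexicographically, with $\omega$ larger than every real number. Put
\[
\LL=(\R-\omega)\cup(\R+\omega),\qquad \overline\LL=\LL\cup\{-2\omega,\,0\}.
\]
Thus $-2\omega<\R-\omega<0<\R+\omega$, and $\LL$ is stable under real
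translations. The two extra points will record the ends of unbounded
intervals. We need one property of this order: for
$\beta,\delta\in\overline\LL$ and real $r\geq0$,
\begin{equation}\label{E:dense}
\beta+r<\delta\quad\Longrightarrow\quad
\text{there is $x\in\LL$ with }\beta<x\leq\delta-r.
\end{equation}
If $\delta\in\LL$, take $x=\delta-r$. Otherwise $\delta=0$, and we take
$x=t-\omega$ with $t$ large.

A \emph{persistence module} is a functor $M$ from $(\LL,\leq)$ to
$\kk$-vector spaces, of any dimension. An \emph{$\eps$-interleaving} between
$M$ and $N$ consists of maps $f_x:M(x)\to N(x+\eps)$ and
$g_x:N(x)\to M(x+\eps)$, natural in $x$, such that $g_{x+\eps}f_x$ and
$f_{x+\eps}g_x$ are the structure maps from $x$ to $x+2\eps$.

\begin{defi}
A \emph{bar} is a set $U=(\beta_U,\delta_U]=\{x\in\LL:\beta_U<x\leq\delta_U\}$,
where $\beta_U<\delta_U$ lie in $\overline\LL$. The module $\kk^U$ is $\kk$
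on $U$, with identity maps, and is zero elsewhere. A bar $U$ is
\emph{$\eps$-long} if $\delta_U-\beta_U>2\eps$. Two bars $U,V$ are
\emph{$\eps$-close} if $|\beta_U-\beta_V|\leq\eps$ and
$|\delta_U-\delta_V|\leq\eps$.
\end{defi}

\subsection{The functors $P^n$}

To each $x\in\LL$ we attach a half-line $Z_x$. For $t\in\R$, set
\[
Z_{t-\omega}=(-\infty,t),\qquad Z_{\omega-t}=(-\infty,t],
\]
and let $E_x=\kk_{Z_x}$. Along the first line the $E_x$ are increasing
subsheaves of $\kk_\R$, and along the second they are successive quotients of
$\kk_\R$. This gives compatible morphisms $E_x\to E_y$ for $x\leq y$, equal
to the identity on the stalks over $Z_x\cap Z_y$. For $F\in\Db$ and $n\in\Z$,
define the persistence module
\[
P^n(F)(x)=\Ho^n_c(\R;F\otimes E_x).
\]
It is functorial in $F$.

\begin{prop}\label{P:table}
For a non-empty interval $I\subset\R$, define a bar $\br I$ and an integer
$\kappa(I)$ by the following table, in which an endpoint $a=-\infty$ is read
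as $-\omega$ and an endpoint $b=+\infty$ as $\omega$.
\[
\begin{array}{ccc}
\toprule
I & \br I & \kappa(I)\\
\midrule
(a,b] & (a-\omega,\ b-\omega] & 1\\
{[a,b)} & (\omega-b,\ \omega-a] & 0\\
(a,b) & (a-\omega,\ \omega-b] & 1\\
{[a,b]} & (b-\omega,\ \omega-a] & 0\\
\bottomrule
\end{array}
\]
Call $j+\kappa(I)$ the \emph{level} of $I^j$. Then, for $F\in\Dc$,
\[
P^n(F)\simeq\bigoplus_{I^j\in\B(F)\text{ of level }n}\kk^{\br I}.
\]
\end{prop}

\begin{proof}
Since $P^n$ commutes with direct sums, we may assume that $F=\kk_I[-j]$. Then
$P^n(F)(x)=\Ho_c^{n-j}(I\cap Z_x;\kk)$. By \eqref{E:Hc}, we must find the $x$
for which $I\cap Z_x$ is non-empty and either open or compact. They are the
following.
\begin{enumerate}
\item For $I=(a,b]$, we get $(a,t)$ at $x=t-\omega$ with $a<t\leq b$.
\item For $I=[a,b)$, we get $[a,t]$ at $x=\omega-t$ with $a\leq t<b$.
\item For $I=(a,b)$, we get $(a,\min(t,b))$ at $x=t-\omega$ with $t>a$, and
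$(a,b)$ at $x=\omega-t$ with $t\geq b$.
\item For $I=[a,b]$, we get $[a,b]$ at $x=t-\omega$ with $t>b$, and
$[a,\min(t,b)]$ at $x=\omega-t$ with $t\geq a$.
\end{enumerate}
In each case these $x$ form the bar $\br I$, also when $I$ is unbounded. As
$x$ increases in $\br I$, the intervals $I\cap Z_x$ are open and increasing
if $\kappa(I)=1$, and they are compact and decreasing if $\kappa(I)=0$. The
structure maps along $\br I$ are therefore extensions by zero or
restrictions, and they are isomorphisms.
\end{proof}

\subsection{Convolution as a translation}

\begin{prop}\label{P:shift}
For $\eps\geq0$ there are isomorphisms
\[
\theta_F:P^n(F)(x)\xrightarrow{\ \sim\ }P^n(F\star\K_\eps)(x+\eps),
\]
natural in $F\in\Db$ and $x\in\LL$, such that
$P^n(\phi_{F,\eps})\circ\theta_F$ is the structure map of $P^n(F)$ from $x$
to $x+\eps$.
\end{prop}

\begin{proof}
By \eqref{E:kernel}, the projection formula and the symmetry of
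$\Delta_\eps$, we have
\[
\RG\bigl(\R;(F\star\K_\eps)\otimes E\bigr)
\simeq\RG\bigl(\R^2;(F\boxtimes E)\otimes\kk_{\Delta_\eps}\bigr)
\simeq\RG\bigl(\R;F\otimes(E\star\K_\eps)\bigr),
\]
naturally in $F$ and $E$. These isomorphisms identify the maps induced by
$\phi_{F,\eps}$ and by $\phi_{E,\eps}$, since both come from
$\kk_{\Delta_\eps}\to\kk_{\Delta_0}$. It is thus enough to construct
isomorphisms $E_x\star\K_\eps\simeq E_{x-\eps}$, natural in $x$, that turn
$\phi_{E_x,\eps}$ into the morphism $E_{x-\eps}\to E_x$.

For an interval $Z$, the stalk of $\kk_Z\star\K_\eps$ at $p$ is
$\RG(Z\cap[p-\eps,p+\eps];\kk)$. Taking $Z=\R$, we see that
$\phi_{\kk_\R,\eps}$ identifies $\kk_\R\star\K_\eps$ with $\kk_\R$. Now take
$Z=Z_x$. The intersection is non-empty and compact if $p\in Z_{x-\eps}$, and
is empty or half-open otherwise. So $E_x\star\K_\eps$ is a sheaf in degree
$0$, whose stalk is $\kk$ on $Z_{x-\eps}$ and zero elsewhere.

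For $x$ on the first line, the morphism $E_x\star\K_\eps\to\kk_\R$ is the
identity on the non-zero stalks. It identifies $E_x\star\K_\eps$ with the
subsheaf $E_{x-\eps}$ of $\kk_\R$. For $x$ on the second line, the morphism
$\kk_\R\to E_x\star\K_\eps$ is given on stalks by restriction of constant
functions. It identifies $E_x\star\K_\eps$ with the quotient $E_{x-\eps}$ of
$\kk_\R$.

Finally, a morphism between two subsheaves, or two quotients, of $\kk_\R$ is
unique if it commutes with the maps to, or from, $\kk_\R$. This applies to
$\phi_{E_x,\eps}$, by naturality of $\phi$, and to
$E_x\star\K_\eps\to E_y\star\K_\eps$ when $x\leq y$ lie on the same line.
When they lie on different lines, the latter morphism factors through
$\kk_\R$ by construction. The required compatibilities follow.
\end{proof}

\begin{cor}\label{C:inter}
If $F$ and $G$ are $\eps$-interleaved, so are $P^n(F)$ and $P^n(G)$, for
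every $n$.
\end{cor}

\begin{proof}
For $f:F\star\K_\eps\to G$, put $\hat f=P^n(f)\circ\theta_F$. Given also
$g:G\star\K_\eps\to F$, the naturality of $\theta$ yields
\[
\hat g\circ\hat f
=P^n\bigl(g\circ(f\star\K_\eps)\bigr)\circ\theta_{F\star\K_\eps}\circ\theta_F .
\]
So $\hat g\circ\hat f$ depends only on $g\circ(f\star\K_\eps)$. If $(f,g)$ is
an interleaving, \eqref{E:phi} then gives
$\hat g\circ\hat f=\hat\phi_{F,\eps}\circ\hat\phi_{F,\eps}$, which is the
structure map by Proposition~\ref{P:shift}. The other composition is treated
in the same way.
\end{proof}

\section{From $\eps$-interleavings to matchings}\label{S:match}

This section follows the method of \cite{Bje21}. Let $\cU$ and $\cV$ be
multisets of bars, in which repeated bars count as distinct elements. Let
$(f,g)$ be an $\eps$-interleaving between
\[
M=\bigoplus_{U\in\cU}\kk^U\qquad\text{and}\qquad N=\bigoplus_{V\in\cV}\kk^V .
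\]
We assume that each bar of either multiset is $\eps$-close to only finitely
many bars of the other. We write $(e_U)_{U\ni x}$ for the canonical basis of
$M(x)$, and likewise for $N$.

\subsection{Coefficients of an interleaving}

\begin{lem}\label{L:coef}
There are scalars $f_{VU}$ such that
$f_x(e_U)=\sum_{V\ni x+\eps}f_{VU}\,e_V$ for all $x\in U$, and
\[
f_{VU}\neq0\quad\Longrightarrow\quad
\beta_V\leq\beta_U+\eps\ \text{ and }\ \delta_V\leq\delta_U+\eps .
\]
In the same way, $g$ has coefficients $g_{UV}$.
\end{lem}

\begin{proof}
Suppose that $x\in U$ and $x+\eps\in V$. By naturality, the coefficient of
$e_V$ in $f_x(e_U)$ is the same for all such $x$. We call it $f_{VU}$, and
set $f_{VU}=0$ if there is no such $x$. Now fix such an $x$.

If $\beta_U+\eps<\beta_V$, then \eqref{E:dense} gives $y<x$ with $y\in U$ and
$y+\eps\notin V$. If $\delta_U+\eps<\delta_V$, it gives $y>x$ with
$y\notin U$ and $y+\eps\in V$. In either case, naturality between $x$ and $y$
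forces $f_{VU}=0$.
\end{proof}

\subsection{Induced matching}

For $A\subset\cU$, let $\nu_\eps(A)$ be the set of $V\in\cV$ that are
$\eps$-close to some bar of $A$.

\begin{prop}\label{P:count}
If $A\subset\cU$ is a finite set of $\eps$-long bars, then
$|A|\leq|\nu_\eps(A)|$.
\end{prop}

\begin{proof}
We show that the matrix $(f_{VU})_{V\in\nu_\eps(A),\,U\in A}$ has linearly
independent columns. Let $S\subset A$ be non-empty, and let $c_U\neq0$ be
scalars indexed by $U\in S$. We must find $V\in\nu_\eps(A)$ with
$\sum_{U\in S}c_Uf_{VU}\neq0$.

Write $m(U)=\beta_U+\delta_U$, and choose $W\in S$ with $m(W)$ maximal. As
the bars of $S$ are $\eps$-long, every $U\in S$ satisfies
\[
2\beta_U+2\eps<m(U)\leq m(W)<2\delta_W-2\eps,
\]
hence $\beta_U+2\eps<\delta_W$. By \eqref{E:dense}, there is $x\in\LL$ with
$\beta_U<x\leq\delta_W-2\eps$ for all $U\in S$. In particular $x$ and
$x+2\eps$ lie in $W$.

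Let $v=\sum_{U\in S,\,U\ni x}c_Ue_U\in M(x)$. Since $g_{x+\eps}f_x$ is the
structure map, the coefficient of $e_W$ in $g_{x+\eps}f_x(v)$ is $c_W\neq0$.
So there is a bar $V\ni x+\eps$ such that
\[
g_{WV}\neq0\qquad\text{and}\qquad\sum_{U\in S,\,U\ni x}c_Uf_{VU}\neq0 .
\]
If $U\in S$ does not contain $x$, then $\delta_U<x\leq\delta_V-\eps$, so
$f_{VU}=0$ by Lemma~\ref{L:coef}. Therefore $\sum_{U\in S}c_Uf_{VU}\neq0$.

It remains to check that $V\in\nu_\eps(A)$. Choose $U\in S$ with
$f_{VU}\neq0$. By Lemma~\ref{L:coef}, the four differences
\[
\beta_V-\beta_U,\quad\delta_V-\delta_U,\qquad
\beta_W-\beta_V,\quad\delta_W-\delta_V
\]
are at most $\eps$. Their sum is $m(W)-m(U)\geq0$, so the first two or the
last two have a non-negative sum. Those two are then also at least $-\eps$.
Thus $V$ is $\eps$-close to $U$ or to $W$.
\end{proof}

\begin{thm}[Matching of bars]\label{T:match}
There is a partial bijection between $\cU$ and $\cV$ in which paired bars are
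$\eps$-close and every $\eps$-long bar is paired.
\end{thm}

\begin{proof}
Proposition~\ref{P:count} and Theorem~\ref{T:hall} give an injection $\sigma$
from the $\eps$-long bars of $\cU$ to $\cV$ that sends each bar to an
$\eps$-close one. By symmetry, there is such an injection $\tau$ from the
$\eps$-long bars of $\cV$ to $\cU$.

We combine them as in the Cantor--Bernstein theorem. The arrows of $\sigma$
and $\tau$ split $\cU\sqcup\cV$ into cycles and paths, the latter finite or
infinite. On each path that starts at a vertex of $\cV$, keep the arrows of
$\tau$. On all other components, keep the arrows of $\sigma$. The kept arrows
are pairwise disjoint. In a component of the first kind, each vertex of $\cU$
receives a kept arrow, and each $\eps$-long vertex of $\cV$ emits one. In the
other components the same holds with $\cU$ and $\cV$ exchanged.
\end{proof}

\section{The isometry theorem}\label{S:iso}

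\subsection{The easy inequality}

\begin{lem}\label{L:easy}
For $F,G\in\Dc$, we have $d_C(F,G)\leq d_B(\B(F),\B(G))$.
\end{lem}

\begin{proof}
Take an $\eps$-matching and let $\eta>\eps$. Paired summands are
$\eta$-interleaved with each other, and unpaired summands with $0$.
Convolution commutes with direct sums and $\phi$ is natural. So the direct
sum of these interleavings is an $\eta$-interleaving between $F$ and $G$.
\end{proof}

\subsection{Distances between graded intervals}

\begin{lem}\label{L:bars}
Let $I^i$ and $J^j$ be graded intervals, and let $\eps\geq0$.
\begin{enumerate}
\item If $\br I$ is not $\eps$-long, then $d_C(\kk_I[-i],0)\leq\eps$.
\item If $I^i$ and $J^j$ have the same level and $\br I$, $\br J$ are
$\eps$-close, then $d_C(\kk_I[-i],\kk_J[-j])\leq\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
For any bounded interval $X$ with endpoints $a\leq b$ and any $p\in\R$,
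Theorem~\ref{T:stab} applied to the inclusion and to the constant map with
value $p$ gives
\begin{equation}\label{E:collapse}
d_C\bigl(\kk_X,\ \RG(X;\kk)\otimes\kk_{\{p\}}\bigr)\leq\max(p-a,\,b-p).
\end{equation}
We also note the coefficients of $\omega$ in the two endpoints of $\br I$.
In the four rows of the table, they are respectively
\[
(-1\text{ or }{-2},\ -1),\qquad(1\text{ or }0,\ 1),\qquad
(-1\text{ or }{-2},\ 1\text{ or }0),\qquad(-1,\ 1),
\]
where the second option corresponds to an infinite endpoint of $I$.

1. The two coefficients must be equal. So $I$ is bounded and half-open, of
length at most $2\eps$. Apply \eqref{E:collapse} at its midpoint and use
\eqref{E:Hc}.

2. The bars $\br I$ and $\br J$ have the same pair of coefficients. This
leaves two cases.

In the first, $I$ and $J$ belong to the same row and have the same infinite
endpoints. Then $i=j$, and corresponding finite endpoints differ by at most
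$\eps$. After exchanging $I$ and $J$ if necessary, there is an affine
surjection $u:I\to J$ that moves every point by at most $\eps$; it is a
translation if $I$ is unbounded. Either $u$ is a homeomorphism, or $I$ is
compact and $J$ is a point. In both situations $\Rr u_!\kk_I\simeq\kk_J$, and
Theorem~\ref{T:stab} gives the bound.

In the second case, up to exchange, $I=(a,b)$ is bounded and $J=[c,d]$. Then
$j=i+1$, $|a-d|\leq\eps$ and $|b-c|\leq\eps$. Let $p=(a+b)/2$. Using
\eqref{E:collapse} to compare both $\kk_I$ and $\kk_J[-1]$ with
$\kk_{\{p\}}[-1]$, we obtain
\[
d_C(\kk_I,\kk_J[-1])\leq\frac{b-a}{2}+\max(p-c,\,d-p)
=\max(b-c,\,d-a)\leq\eps.\qedhere
\]
\end{proof}

\subsection{Proof of the theorem}

\begin{thm}[Isometry, Berkouk--Ginot \cite{BG22}]\label{T:main}
Let $F,G\in\Dc$. If $F$ and $G$ are $\eps$-interleaved, there is an
$\eps$-matching between $\B(F)$ and $\B(G)$. Moreover,
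\[
d_C(F,G)=d_B(\B(F),\B(G)).
\]
\end{thm}

\begin{proof}
Fix $n\in\Z$. By Corollary~\ref{C:inter}, the modules $P^n(F)$ and $P^n(G)$
are $\eps$-interleaved. By Proposition~\ref{P:table}, they are direct sums of
modules $\kk^{\br I}$, indexed by the graded intervals of level $n$ in
$\B(F)$ and $\B(G)$.

The finiteness assumption of Section~\ref{S:match} holds. Indeed, if $\br J$
is $\eps$-close to $\br I$, then either $I=J=\R$, or $J$ has an endpoint
within $\eps$ of a finite endpoint of $I$. So $J$ meets a compact set that
depends only on $I$ and $\eps$, and Theorem~\ref{T:dec} leaves finitely many
choices.

Theorem~\ref{T:match} now gives a partial bijection in each level. By
Lemma~\ref{L:bars}, their union over $n$ is an $\eps$-matching. Hence
$d_B\leq d_C$, and Lemma~\ref{L:easy} is the opposite inequality.
\end{proof}

\section{Applications}\label{S:app}

\subsection{A formula for $d_C$}

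The proof expresses $d_C$ in terms of endpoints alone.

\begin{cor}\label{C:formula}
Let $F,G\in\Dc$ and $\eps\geq0$. Then $d_C(F,G)\leq\eps$ if and only if there
is a level-preserving partial bijection between $\B(F)$ and $\B(G)$ in which
paired intervals have $\eps$-close bars and every interval with an
$\eps$-long bar is paired.
\end{cor}

\begin{proof}
Lemmas~\ref{L:bars} and~\ref{L:easy} show that the condition is sufficient.
Conversely, suppose that $d_C(F,G)\leq\eps$. Let $A$ be a finite set of
$\eps$-long bars of $P^n(F)$. As in the previous proof, $\nu_{\eps+1}(A)$ is
finite. So for $\eta>\eps$ close enough to $\eps$, the bars of $A$ are
$\eta$-long and $\nu_\eta(A)=\nu_\eps(A)$. Since $F$ and $G$ are
$\eta$-interleaved, Proposition~\ref{P:count} gives $|A|\leq|\nu_\eps(A)|$.
The same holds with $F$ and $G$ exchanged, and the proof of
Theorem~\ref{T:match} uses the interleaving only through these inequalities.
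\end{proof}

Every bar is $0$-long, and a graded interval is determined by its level and
its bar. The case $\eps=0$ therefore recovers another result of \cite{BG22}:
constructible complexes on $\R$ at distance zero are isomorphic.

\subsection{Example: the circle}

We return to Curry's example, treated in \cite[Section 6.1]{BG22}. The direct
images of the constant sheaf on the unit circle under the first coordinate
and under the zero map are
\[
F=\kk_{[-1,1]}\oplus\kk_{(-1,1)},\qquad G=\kk_{\{0\}}\oplus\kk_{\{0\}}[-1].
\]
The sheaf $F$ has the bar $(1-\omega,\,\omega+1]$ in level $0$ and the bar
$(-1-\omega,\,\omega-1]$ in level $1$. The complex $G$ has the bar
$(-\omega,\,\omega]$ in each of these levels. All four bars are $\eps$-long
for every $\eps$, so Corollary~\ref{C:formula} gives $d_C(F,G)=1$. The
pairing of $(-1,1)^0$ with $\{0\}^1$, which changes the degree, is an
ordinary pairing of two bars in level $1$.

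\end{document}
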